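\documentclass[page-classic]{epl2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{An exact bound on the exponent $\nu$ in the dynamic approach to phase transitions with quenched disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{An exact bound on $\nu$ in the dynamic approach}
\institute{}

\abstract{In the dynamic approach, the exponent $\nu$ is obtained by comparing the temperature
derivative of the magnetization with the time-dependent Binder cumulant. For the three-dimensional
three-state random-bond Potts model, such simulations have supported $\nu\geqslant 2/d$, while a
finite-time scaling study has contradicted it. We prove an inequality between the two quantities.
It holds at every time, for every lattice size and on every arc of the transition line, and it
needs neither a scaling form nor a monotone dynamics. As a consequence, $\nu<2/d$ cannot hold on
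any interval of bond concentrations, whatever the corrections to scaling. The result covers
relaxation at a fixed temperature as well as temperature ramps.}

\maketitle

\section{Introduction}
Quenched disorder can change both the order and the exponents of a phase transition. In two
dimensions it removes the latent heat \cite{aiz89}. In three dimensions, simulations show that
strong disorder softens the first-order transition of the Potts model \cite{cha01,yin05}. The Harris
criterion \cite{har74} suggests that the resulting critical point should satisfy $\nu\geqslant 2/d$.

Chayes, Chayes, Fisher and Spencer proved this bound for a finite-size correlation length
\cite{cha86}. For disordered Ising ferromagnets, they extended it to the decay length of the averaged
two-point function in equilibrium \cite{cha89}. Later versions treat the finite-size scaling of
bounded observables \cite{cha15} and a variety of disorder-driven transitions \cite{fel23}. The
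basic estimate in these works limits how fast an average in a box can change with a parameter of the
disorder distribution. P\'azm\'andi, Scalettar and Zim\'anyi objected that such an estimate only
reflects the noise of an ensemble of finite samples, and that the intrinsic exponent could be smaller
than $2/d$ \cite{paz97}.

The three-dimensional (3D) three-state random-bond Potts model has become a test case. With finite-time
scaling, Xiong, Zhong and Fan found $\nu=0.554(9)$ \cite{xio12}. Wang, Zhou and Zheng \cite{wan14}
turned to the short-time dynamic approach \cite{jan89,zhe98}. There the correlation length $\xi(t)$ is
much smaller than the lattice size $L$, so the ensemble noise is harmless. They removed the strong
corrections to the growth law of $\xi(t)$ by using the Binder cumulant in place of the time. A direct
fit gave $1/\nu=1.53$, slightly on the wrong side of $d/2$. A fit with a logarithmic correction gave
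$1/\nu=1.36(1)$, in support of the bound.

The known theorems do not decide this question, for two reasons. First, a finite-size estimate bounds
a derivative by a multiple of $L^{d/2}$, which gives no information when $L\gg\xi(t)$. Second, the
control parameter is the temperature, and for a bimodal distribution a change of temperature is not a
reweighting of the disorder. In equilibrium this can be overcome with correlation inequalities. We
know of no such inequalities for the Metropolis relaxation of the Potts model.

In this article we remove both obstacles. The first disappears if the variance of the magnetization is
kept in the basic estimate, as in the Schwartz--Soffer inequality for random fields \cite{sch85}. This
variance is just the Binder cumulant. Our main idea concerns the second obstacle. The temperature
derivative is the sum of a concentration derivative and a derivative along the transition line. The
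latter cannot be estimated at a single point, but its integral along the line is a difference of two
magnetizations, and is therefore bounded at all times. Correlation inequalities are then needed only
for the slope of the line, which is an equilibrium property. To our knowledge, this gives the first
proof of the bound for the temperature exponent measured in the dynamic approach.

\section{Model and scaling analysis}
We consider the $q$-state Potts model, $q\geqslant2$, on a periodic hypercubic lattice in
$d\geqslant 2$ dimensions, with $L^d$ sites and $N=dL^d$ bonds,
\begin{equation}
 -\frac{H}{k_BT}=K\sum_{e=\langle ij\rangle}J_e\,\delta_{\sigma_i,\sigma_j}.
\end{equation}
The $J_e$ are independent, and equal $1$ with probability $p$ and $r>1$ with probability $1-p$. The
case studied in Ref.~\cite{wan14} is $d=q=3$, $r=10$, $p=1/2$. Starting from $\sigma_i\equiv1$,
one records
\begin{equation}
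 m=\frac{q}{(q-1)L^d}\sum_i\left(\delta_{\sigma_i(t),1}-\frac1q\right).
 \label{m}
\end{equation}
We write $\langle\cdots\rangle$ for the average over the thermal noise and $[\cdots]$ for the average
over the disorder. The magnetization is $M=[\langle m\rangle]$, and the Binder cumulant is
$U=[\langle m^2\rangle]/M^2-1$. We also use
\begin{equation}
 \chi=L^d\big([\langle m^2\rangle]-M^2\big),\qquad
 \chi_s=L^d\big([\langle m\rangle^2]-M^2\big),\qquad
 V=L^dU=\frac{\chi}{M^2}.
\end{equation}
Here $\chi_s$ is the sample-to-sample part of $\chi$, and $0\leqslant\chi_s\leqslant\chi$.

Our theorems use very little about the dynamics. We call a random variable $m$ with $|m|\leqslant1$ a
\emph{measurement} if, for each realization of the $J_e$, its law does not depend on $p$,
$\langle m\rangle$ is continuously differentiable in $K$, and $\langle m^2\rangle$ is continuous in
$K$. The disorder average is a finite sum with weights polynomial in $p$. Hence $M$ is continuously
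differentiable in $(K,p)$, and $\chi$ and $\chi_s$ are continuous. The Metropolis acceptance
probability is $\min(1,e^{-K\Delta})$ with $\Delta$ independent of $K$, so it is smooth for $K>0$.
Thus Eq.~(\ref{m}) defines a measurement for every $t$ and $L$ and every order of updating. The same
is true for the heat-bath rule.

As a concrete example, take $L$ even, update first the even and then the odd sublattice, and propose
each of the $q$ states with equal probability. This \emph{standard sweep} has two useful properties.

(a) The spin $\sigma_i(t)$ depends only on the bonds and random numbers within distance $2t$ of $i$.
Spins at a distance greater than $4t$ are therefore independent. For $L\geqslant10t$, the functions
$M$, $\chi$ and $\chi_s$ are exactly those of the infinite lattice.

(b) Let $\kappa=e^{-2drK}/q$. Given the disorder and the history before the last half sweep, the
$L^d/2$ odd spins are independent, and each takes each value with probability at least $\kappa$.
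Each $\delta_{\sigma_i,1}$ on this sublattice has conditional variance at least
$\kappa(1-\kappa)\geqslant\kappa/2$. Hence $\chi\geqslant\kappa/4$ for all $t\geqslant1$.

With $\tau=(K-K_c)/K_c$, the dynamic scaling forms for $\xi(t)\ll L$ are \cite{zhe98,wan14}
\begin{equation}
 M=\xi(t)^{-\beta/\nu}F\big(\xi(t)^{1/\nu}\tau\big),\qquad
 V=\xi(t)^{d}\,G\big(\xi(t)^{1/\nu}\tau\big).
 \label{scaling}
\end{equation}
They give $\partial_\tau\ln M\sim V^{1/\nu d}$ at $\tau=0$, which is the relation fitted in
Ref.~\cite{wan14}. Accordingly, we define the exponent by
\begin{equation}
 \frac{1}{\nu d}=\lim_{t\to\infty}\frac{\ln|\partial_K\ln M|}{\ln V}\bigg|_{K=K_c(p)},
 \label{nu}
\end{equation}
whenever the limit exists. Here $L$ grows with $t$ in any prescribed way. This definition is not
affected by the growth law of $\xi(t)$, or by power-law and logarithmic corrections to scaling.

A heuristic argument shows what to expect. A finite sample has a shift $\delta\tau\sim L^{-d/2}$ of
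its critical point. This produces a relative fluctuation $\xi^{1/\nu}L^{-d/2}$ of the magnetization
\cite{wis95,aha96,wan14}, which is small for $\xi\ll L$. But $U\sim(\xi/L)^d$ is also small, and it
contains the square of this fluctuation. Thus $\xi^{2/\nu}$ should not exceed $\xi^d$. The next
section gives a proof, in which Eq.~(\ref{scaling}) is not used.

\section{Exact bounds}
We begin with the transition line. Let $\Theta(K,p)$ be the averaged spontaneous magnetization in
equilibrium, and $K_c(p)=\inf\{K:\Theta(K,p)>0\}$. If $K_*$ is the transition point of the pure model,
monotonicity in the couplings gives $K_*/r\leqslant K_c(p)\leqslant K_*$. Put
\begin{equation}
 \bar J=p+(1-p)r,\qquad s_+=\frac{\bar J}{1-e^{-(r-1)K}},\qquad s_-=e^{-(r-1)K}s_+ .
\end{equation}
The following lemma uses the standard method of comparing partial derivatives \cite{aiz91,bez93}.
For earlier bounds on this phase boundary, see Ref.~\cite{aiz87}.

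\medskip\noindent\textbf{Lemma 1.} \emph{The function $K_c(p)$ is continuous and strictly increasing
on $(0,1)$. Its inverse $p_c(K)$ is locally Lipschitz, and $s_-\leqslant p_c'(K)\leqslant s_+$
wherever the derivative exists.}

\smallskip\noindent\emph{Proof.} Let $\Theta_\ell$ be the averaged magnetization at the centre of the
box $[-\ell,\ell]^d$, with the boundary spins in state $1$. We use three standard facts \cite{gri06}.
First, $\Theta_\ell\to\Theta$ as $\ell\to\infty$. Second, for given couplings, this magnetization is the
probability of the increasing event $A$ that the centre is connected to the boundary in the wired
random-cluster measure. This measure has weights $q^{k(\omega)}\prod_e(e^{KJ_e}-1)^{\omega_e}$, where
$\omega_e\in\{0,1\}$ and $k(\omega)$ counts the clusters. Third, it satisfies the FKG inequality.

Fix a bond $e$ and all the other couplings. Let $f_e(x)$ be the probability of $A$ when the coupling on
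$e$ is $x$. Opening $e$ lowers $k$ by $0$ or $1$. Therefore $e$ is closed with probability $1/w(x)$,
where
\begin{equation}
 w(x)=1-\lambda+\lambda e^x
\end{equation}
and $\lambda\in[1/q,1]$ does not depend on $x$. The probabilities $a_1$ and $a_0$ of $A$, given that
$e$ is open or closed, do not depend on $x$ either, and $a_1\geqslant a_0$ by the FKG inequality.
Thus $f_e(x)=a_1-(a_1-a_0)/w(x)$. For $0\leqslant x<y$, put $\Delta f_e=f_e(y)-f_e(x)\geqslant0$.
A direct calculation gives
\begin{equation}
 f_e'(x)=\frac{e^x}{e^y-e^x}\,\frac{w(y)}{w(x)}\,\Delta f_e,\qquad
 f_e'(y)=\frac{e^y}{e^y-e^x}\,\frac{w(x)}{w(y)}\,\Delta f_e .
\end{equation}
Since $1\leqslant w(y)/w(x)\leqslant e^{y-x}$, we obtain
\begin{equation}
 \frac{\Delta f_e}{e^{y-x}-1}\leqslant f_e'(x),\ f_e'(y)\leqslant\frac{\Delta f_e}{1-e^{-(y-x)}} .
 \label{single}
\end{equation}
Now take $x=K$ and $y=rK$. The function $f_e$ is independent of $J_e$, so
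\begin{equation}
 \partial_K\Theta_\ell=\sum_e\big[p f_e'(K)+(1-p)r f_e'(rK)\big],\qquad
 -\partial_p\Theta_\ell=\sum_e[\Delta f_e].
\end{equation}
With Eq.~(\ref{single}), this yields
\begin{equation}
 0\leqslant s_-(-\partial_p\Theta_\ell)\leqslant\partial_K\Theta_\ell\leqslant s_+(-\partial_p\Theta_\ell).
 \label{compare}
\end{equation}

Fix $p_0$, let $K_0=K_c(p_0)$, and choose constants $0<S_-<s_-(K_0,p_0)$ and $S_+>s_+(K_0,p_0)$.
Equation~(\ref{compare}) has the following consequence in a neighbourhood of $(K_0,p_0)$ that does not
depend on $\ell$. As $K$ increases, $\Theta_\ell$ is non-decreasing along lines of slope $dp/dK=S_-$,
and non-increasing along lines of slope $S_+$. The same then holds for $\Theta$. Follow these lines from
the points $(K,p_0)$ with $K$ slightly above $K_0$, where $\Theta>0$, and slightly below $K_0$, where
$\Theta=0$. Letting $K\to K_0$, we find that $K_c(p_0+\delta)-K_0$ lies between $\delta/S_+$ and
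$\delta/S_-$, for all small $\delta$ of either sign.

Hence $K_c$ is continuous and strictly increasing, and the Dini derivatives of $p_c$ lie in
$[s_-,s_+]$. A continuous function with locally bounded Dini derivatives is locally Lipschitz.
\hfill$\square$

\medskip
The second ingredient is the Cram\'er--Rao inequality. It is the estimate of Ref.~\cite{cha86} with the
variance retained, so that the lattice size drops out.

\medskip\noindent\textbf{Lemma 2.} \emph{For every measurement, every $K$ and every $0<p<1$,}
\begin{equation}
 |\partial_pM|\leqslant\sqrt{\frac{d\,\chi_s}{p(1-p)}} .
 \label{cr}
\end{equation}

\noindent\emph{Proof.} A realization with $n$ weak bonds has probability $p^n(1-p)^{N-n}$.
Differentiating, and using $[n]=pN$, we get
\begin{equation}
 p(1-p)\,\partial_pM=\big[(n-pN)(\langle m\rangle-M)\big].
\end{equation}
The two factors have variances $Np(1-p)$ and $\chi_s/L^d$. The Cauchy--Schwarz inequality and
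$N=dL^d$ give Eq.~(\ref{cr}). \hfill$\square$

\medskip
We now pass from the concentration to the temperature. In Theorems 1 and 2 and in the Corollary, all
quantities are evaluated on the transition line, while $\partial_K$ is taken at fixed $p$, as in a
simulation. Define
\begin{equation}
 B=\frac{p+(1-p)r}{1-e^{-(r-1)K}}\sqrt{\frac{d}{p(1-p)}} .
\end{equation}

\noindent\textbf{Theorem 1.} \emph{Take any measurement and any arc $K_a\leqslant K\leqslant K_b$ of
the transition line, with $K_a<K_b$. Let $M_a$ and $M_b$ be the values of $M$ at its ends. Then the arc
contains a point at which}
\begin{equation}
 |\partial_KM|\leqslant B\sqrt{\chi_s}+\frac{|M_b-M_a|}{K_b-K_a}.
 \label{main}
\end{equation}
\emph{If $M>0$ on the arc, it also contains a point at which}
\begin{equation}
 |\partial_K\ln M|\leqslant B\sqrt{L^dU}+\frac{|\ln(M_b/M_a)|}{K_b-K_a}.
 \label{mainlog}
\end{equation}

\noindent\emph{Proof.} By Lemma 1, the function $g(K)=M(K,p_c(K))$ is Lipschitz on $[K_a,K_b]$, and
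$g'=\partial_KM+p_c'\,\partial_pM$ almost everywhere. Lemmas 1 and 2 give
$|g'-\partial_KM|\leqslant B\sqrt{\chi_s}$. Since $g$ is the integral of its derivative,
\begin{equation}
 \left|\int_{K_a}^{K_b}\partial_KM\,dK-(M_b-M_a)\right|\leqslant\int_{K_a}^{K_b}B\sqrt{\chi_s}\,dK .
 \label{integral}
\end{equation}
Suppose that Eq.~(\ref{main}) fails on the whole arc. Then the continuous function $\partial_KM$ has no
zero there, and keeps its sign. Therefore
\begin{equation}
 \left|\int_{K_a}^{K_b}\partial_KM\,dK\right|>\int_{K_a}^{K_b}B\sqrt{\chi_s}\,dK+|M_b-M_a|,
\end{equation}
which contradicts Eq.~(\ref{integral}). For Eq.~(\ref{mainlog}), repeat the argument with $\ln M$ in
place of $M$, and use $\chi_s/M^2\leqslant L^dU$. \hfill$\square$

\medskip
The last term of Eq.~(\ref{main}) never exceeds $2/(K_b-K_a)$, whatever $t$ and $L$ are. The arc can
therefore be shrunk as the time grows. Recall that a set is \emph{meagre} if it is a countable union of
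nowhere dense sets. By Baire's theorem, the complement of a meagre subset of an interval is dense.

\medskip\noindent\textbf{Theorem 2.} \emph{Take any sequence of measurements, labelled by
$n=1,2,\dots$, on lattices of any sizes.}

\emph{(i) Let $A_n\to\infty$, however slowly. For all $p$ outside a meagre subset of $(0,1)$,}
\begin{equation}
 |\partial_KM_n|<B\sqrt{\chi_{s,n}}+A_n\qquad\textit{for infinitely many }n.
 \label{generic}
\end{equation}

\emph{(ii) Suppose that $M_n\to0$ for every $p$ in an open interval $I$. Then, for all $p$ outside a
meagre subset of $I$,}
\begin{equation}
 \liminf_{n\to\infty}\big(|\partial_KM_n|-B\sqrt{\chi_{s,n}}\big)\leqslant0 .
 \label{generic0}
\end{equation}

\noindent\emph{Proof.} Let $O_n$ be the set of $p$ for which the inequality in Eq.~(\ref{generic})
holds at step $n$. It is open, since both sides are continuous. By Lemma 1, each interval of $p$
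corresponds to an arc with $K_a<K_b$. By Theorem 1, $O_n$ meets this interval as soon as
$A_n>2/(K_b-K_a)$. Thus $\bigcup_{n\geqslant n_0}O_n$ is open and dense for each $n_0$. The intersection
of these sets over $n_0$ has a meagre complement, which proves (i).

For (ii), replace $A_n$ by the constant $1/k$, with $k$ a positive integer. For each closed subinterval
of $I$, the last term of Eq.~(\ref{main}) tends to zero. Hence $\bigcup_{n\geqslant n_0}O_n$ is again
open and dense in $I$. Now intersect over $n_0$ and $k$. \hfill$\square$

\medskip\noindent\textbf{Corollary.} \emph{Suppose that $M_n\to0$ and $\liminf_n\chi_n>0$ for every $p$
in an open interval $I$, and that the limit in Eq.~(\ref{nu}) exists on $I$ along this sequence. Then,
for all $p$ outside a meagre subset of $I$,}
\begin{equation}
 \liminf_{n\to\infty}\frac{|\partial_K\ln M_n|}{\sqrt{V_n}}\leqslant B
 \qquad\textit{and}\qquad \frac1\nu\leqslant\frac d2 .
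 \label{bound}
\end{equation}
\emph{If $1/\nu$ is continuous at a point of $I$, then $1/\nu\leqslant d/2$ at that point. In
particular, an exponent that is the same throughout $I$ satisfies the bound.}

\smallskip\noindent\emph{Proof.} The ratio in Eq.~(\ref{bound}) equals $|\partial_KM_n|/\sqrt{\chi_n}$.
The first inequality thus follows from Eq.~(\ref{generic0}), because $\chi_{s,n}\leqslant\chi_n$ and
$\chi_n$ is eventually bounded away from zero. Along a subsequence we then have
$\ln|\partial_K\ln M_n|\leqslant\frac12\ln V_n+O(1)$. Since $V_n=\chi_n/M_n^2\to\infty$, the limit in
Eq.~(\ref{nu}) is at most $1/2$. The last statements hold because these values of $p$ are dense in $I$.
\hfill$\square$

\medskip
The condition $M\to0$ is the dynamic signature of a continuous transition. The condition on $\chi$ is
automatic for the standard sweep, by property (b). For other update rules it follows from
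Eq.~(\ref{scaling}) when $d\nu>2\beta$. Thus no universality class with $\nu<2/d$ can describe any
portion of the transition line. The amplitude bound in Eq.~(\ref{bound}) also restricts the corrections
to scaling in the marginal case. A law $\partial_K\ln M\sim V^{1/2}(\ln V)^a$ with $a>0$ cannot hold on
an interval of $p$.

The ensemble noise discussed in Ref.~\cite{paz97} plays no role here. Take the standard sweep with
$L=10t$. By property (a), $M$ and $\chi$ are those of the infinite lattice, and $\chi$ is a finite sum
of spin covariances. The spins are finite-range functions of independent variables. By the law of large
numbers, $M$ and each of these covariances equal, with probability one, their spatial averages in a
\emph{single infinite sample}. In this sense the exponent in the Corollary is the intrinsic one.

We turn to finite-time scaling. Run a continuous-time single-spin dynamics from the ordered state at a
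fixed $K_0>K_*$, lower the coupling as $K_0-Rt$, and record $m$ when it reaches $K$. For each
realization, the law of the spins solves a finite linear system of differential equations in $K$, with
continuous coefficients. This is again a measurement, and $\partial_KM$ is now the slope of the recorded
magnetization curve. Theorems 1 and 2 apply without change to any sequence $R_n\to0$. The finite-time
scaling forms \cite{gon10}, written for $M$ and $V$, are
\begin{equation}
 M=R^{\beta/\nu y}\tilde F\big(\tau R^{-1/\nu y}\big),\qquad
 V=R^{-d/y}\,\tilde G\big(\tau R^{-1/\nu y}\big),\qquad y=z+1/\nu .
 \label{fts}
\end{equation}
With $\tilde F(0)$, $\tilde F'(0)$ and $\tilde G(0)$ non-zero, they give
$|\partial_K\ln M|\sim V^{1/\nu d}$ at $\tau=0$. For $0<2\beta<d\nu$, they also give $M\to0$ and
$\chi\to\infty$. By the Corollary, these forms cannot hold with $\nu<2/d$ on any interval of $p$.

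Two further statements have no exceptional set. The first concerns the bimodal model at any given $p$,
including $p=1/2$. For $K$ near $K_c(p)$, the system at $(K,p_c(K))$ is exactly on the transition line.
Suppose that $M>0$ on the segment joining it to $(K,p)$. We integrate Eq.~(\ref{cr}) along this segment,
whose length is bounded by Lemma 1, and obtain
\begin{equation}
 \left|\ln\frac{M(K,p)}{M(K,p_c(K))}\right|\leqslant\big(B+o(1)\big)\,|K-K_c(p)|\,\max\sqrt V .
 \label{window}
\end{equation}
The maximum is over the segment, and $o(1)$ vanishes as $K\to K_c(p)$, uniformly in $t$ and $L$. An
off-critical relaxation curve therefore follows a critical one, at a neighbouring concentration, until
$V$ reaches the order $\tau^{-2}$.

The second statement concerns smooth disorder.

\medskip\noindent\textbf{Theorem 3.} \emph{Let the $\ln J_e$ be independent, with a positive and
continuously differentiable density $\rho$ such that $\mathcal I=\int\rho'^2/\rho<\infty$. For
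relaxation at fixed couplings, and for all $K$, $t$ and $L$,}
\begin{equation}
 K|\partial_KM|\leqslant\sqrt{d\,\mathcal I\,\chi_s},\qquad\textit{and hence}\qquad
 K|\partial_K\ln M|\leqslant\sqrt{d\,\mathcal I\,L^dU}\quad\textit{if }M\neq0 .
\end{equation}

\noindent\emph{Proof.} The thermal average $\langle m\rangle$ is a bounded function $\Phi$ of the
variables $x_e=\ln(KJ_e)$ alone. Thus $M=\int\Phi(x)\prod_e\rho(x_e-\ln K)\,dx$. Since
$\int|\rho'|\leqslant\sqrt{\mathcal I}$, we may differentiate under the integral. This gives
$K\partial_KM=-[\langle m\rangle\,W]$, with $W=\sum_e(\rho'/\rho)(\ln J_e)$. The variable $W$ has mean
zero and variance $N\mathcal I$, and we conclude as in Lemma 2. \hfill$\square$

\medskip
Theorem 3 applies, for example, if the two peaks of $\ln J_e$ are broadened into Gaussians of any
non-zero width. The bound $1/\nu\leqslant d/2$ then holds at every point where $V\to\infty$ and the limit
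in Eq.~(\ref{nu}) exists.

The constant $B$ in Eq.~(\ref{main}) is asymptotically optimal for weak disorder. To see this, use the
heat-bath version of the standard sweep at fixed $t$ and $L$. Then $\langle m\rangle$ is smooth in the
couplings, and all bonds are equivalent by symmetry. If $M_0(K)$ is the magnetization of the pure model,
\begin{equation}
 \langle m\rangle=M_0(K\bar J)+\frac{K}{N}M_0'(K\bar J)\sum_e(J_e-\bar J)+O\big((r-1)^2\big).
\end{equation}
As $r\to1$, both $|\partial_KM|$ and $B\sqrt{\chi_s}$ therefore tend to $|M_0'(K_*)|$. This limit is
non-zero, for example, after the first half sweep. On an arc with fixed end concentrations, Lemma 1
shows that $K_b-K_a$ is of order $r-1$, while $K\bar J$ changes only by $O((r-1)^2)$. The last term of
Eq.~(\ref{main}) thus vanishes, and the inequality becomes an equality in the limit.

The method also covers diluted Potts and Ising models, in which each bond, or each site, is present with
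probability $c$. Equation~(\ref{single}) with $x=0$ and $y=K$ gives
$f_e'(K)\leqslant(f_e(K)-f_e(0))/(1-e^{-K})$. For bond dilution, summation over $e$ yields
$\partial_K\Theta_\ell\leqslant s\,\partial_c\Theta_\ell$ with $s=c/(1-e^{-K})$. For site dilution,
$f_e(K)-f_e(0)$ is at most the loss in the probability of $A$ caused by removing either end of $e$. Each
site has at most $2d$ bonds and each bond has two ends, so the same inequality holds with
$s=dc/(1-e^{-K})$.

The critical concentration is non-increasing in $K$. By the last step of the proof of Lemma 1, it is
locally Lipschitz, with slope at most $s$ in absolute value, on any open interval of $K$ where it lies in
$(0,1)$. Lemma 2 holds with $c$ in place of $p$, and with $d$ replaced by $1$ for site dilution.
Theorems 1 and 2 and the Corollary then follow on such an interval, with $K$ as the parameter of the
line and with
\begin{equation}
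 B_{\rm bond}=\frac{1}{1-e^{-K}}\sqrt{\frac{dc}{1-c}},\qquad
 B_{\rm site}=\frac{d}{1-e^{-K}}\sqrt{\frac{c}{1-c}} .
\end{equation}

Finally, we return to $d=q=3$, $r=10$ and $p=1/2$. With the published value $K_c=0.10270(1)$
\cite{wan14}, we have $s_-\approx3.6$, $s_+\approx9.1$ and $K_cB\approx3.24$. In the sense of
Eqs.~(\ref{mainlog}) and (\ref{bound}), the ceiling on $|\partial_\tau\ln M|$ is thus
$3.24\sqrt{L^3U}$. Table~\ref{table1} compares the published exponents with the bound. If the exponents
vary continuously with $p$ near $1/2$, as universality requires, then $\nu=0.554(9)$ cannot be the
asymptotic exponent in Eq.~(\ref{fts}). The uncorrected slope $0.51$ of Ref.~\cite{wan14} must likewise
be transient. This conclusion does not depend on the form chosen for the corrections.

\section{Conclusion}
We have proved an inequality between the temperature derivative of the non-equilibrium magnetization and
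the Binder cumulant of the random-bond Potts model. It holds on every arc of the transition line, at all
times and for all lattice sizes. It implies that the exponent measured in the dynamic approach cannot
violate $\nu\geqslant2/d$ on any interval of concentrations. The numerical evidence of
Ref.~\cite{wan14} is thereby replaced by a theorem, which extends to temperature ramps and to diluted
models. The dynamic approach is therefore not an independent test of the bound. A fitted value below
$2/d$ signals that the scaling regime has not been reached, or that the assumed scaling picture fails.

Theorems 1--3 assume nothing about critical behavior, but their interpretation has limits. We have not
proved that the 3D transition is continuous or that the exponents exist, and we give no new numerical
values. The exponent $\nu$ refers to the length $V^{1/d}$. Its identification with the decay length of
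the correlation function is the hyperscaling relation in Eq.~(\ref{scaling}), which was checked
numerically in Ref.~\cite{wan14}. For strictly bimodal disorder, the bound at one prescribed
concentration uses the continuity of $1/\nu$ there. Whether the meagre exceptional set is always empty
remains open.

\begin{table}[h]
 \caption{Estimates for the 3D three-state random-bond Potts model with $r=10$ and $p=1/2$, as quoted
 in Ref.~\cite{wan14}. The last column refers to asymptotic exponents that are continuous in $p$.}
 \begin{tabular}{l|ccl}
  \hline
  & $1/\nu$ & $1/\nu d$ & Status\\
  \hline
  Short-time dynamics \cite{yin05} & $1.42(7)$ & $0.47(2)$ & allowed\\
  Finite-time scaling \cite{xio12} & $1.80(4)$ & $0.60(1)$ & excluded\\
  Binder cumulant, direct fit \cite{wan14} & $1.53$ & $0.51$ & excluded\\
  Binder cumulant, corrected fit \cite{wan14} & $1.36(1)$ & $0.453(3)$ & allowed\\
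  This work & $\leqslant3/2$ & $\leqslant1/2$ & exact bound\\
  \hline
 \end{tabular}
 \label{table1}
\end{table}

\end{document}
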